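\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\bb}{\mathsf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ot}{\otimes}

\title{Bottom tangles and pure braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro proved that the braided category $\B$ of tangles acting on bottom
tangles is generated by a multiplication, a unit, two twists and two clasps.
We give a short proof of this theorem. A morphism of $\B$, put in a suitable
plat position, is a braid placed between units and multiplications. Artin's
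generators of the pure braid group are then obtained from the two clasps by
sliding over caps and taking mirror images. Claspers, ribbon discs and the
theory of local moves are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Framed, oriented tangles form a braided category $\T$, whose description by
elementary tangles underlies the construction of quantum link invariants (see
Turaev \cite{Turaev} and Kassel \cite{Kassel}). In order to study the values of
these invariants, Habiro \cite{Habiro} singled out a subcategory $\B$ of $\T$
and found a finite set of generators for it. With these generators, many
statements about the universal invariants of all bottom tangles can be checked
on a few small tangles.

The aim of this note is to derive Habiro's theorem directly from two classical
facts:
\begin{itemize}
\item every tangle is built from crossings, caps and cups,
\item the pure braid group is generated by Artin's braids $A_{i,j}$.
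\end{itemize}

\subsection{Bottom tangles and the category $\B$}

We follow the conventions of \cite{Habiro}. The objects of $\T$ are the words in
the letters $\dn$ and $\up$, and $\one$ is the empty word. The source of a
tangle is at its top, so $gf$ has $g$ below $f$. An object also stands for its
identity morphism. We write $\psi_{u,w}\colon u\ot w\to w\ot u$ for the
braiding, and $t_\dn$, $t_\up$ for the positive full twists of the framing of a
single strand. Put $\bb=\dn\ot\up$, and let
\[
  \eta\colon\one\to\dn\ot\up,\qquad e\colon\up\ot\dn\to\one
\]
be the cap and the cup with the indicated orientations.

A tangle $\one\to\bb^{\ot n}$ is a \emph{bottom tangle} if it has no closed
components and its endpoints $2i-1$ and $2i$ are joined by an arc for each
$i=1,\dots,n$. Equivalently, it is homotopic to $\eta^{\ot n}$ relative to the
endpoints, framings being ignored. The category $\B$ has objects $\bb^{\ot n}$,
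$n\ge0$, and morphisms
\[
  \B(m,n)=\{T\in\T(\bb^{\ot m},\bb^{\ot n})\mid
  T\eta^{\ot m}\text{ is a bottom tangle}\}.
\]
Homotopy respects composition and tensor product, so $\B$ is a braided
subcategory of $\T$.

\subsection{Generators of $\B$}

Besides $\eta$, the category $\B$ contains the morphisms
\begin{align*}
  \mu&=\dn\ot e\ot\up\in\B(2,1),\\
  v_\pm&=(t_\dn^{\mp1}\ot\up)\eta=(\dn\ot t_\up^{\mp1})\eta\in\B(0,1),\\
  c_\pm&=\bigl(\dn\ot(\psi_{\dn,\up}\psi_{\up,\dn})^{\pm1}\ot\up\bigr)
         (\eta\ot\eta)\in\B(0,2).
\end{align*}

\begin{Theorem}[Habiro {\cite[Theorems 1 and 5.16]{Habiro}}]
\label{main}
Every morphism of $\B$ is obtained by composition and tensor product from
identities of objects of $\B$, the braidings $\psi_{\bb,\bb}^{\pm1}$, and
$\eta,\mu,v_+,v_-,c_+,c_-$. That is, the object $\bb$ and these six morphisms
generate $\B$ as a braided category.
\end{Theorem}

The proof has two steps. First, by pulling the maxima of $T\in\B(m,n)$ up and
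its minima down, and arranging the minima in the right order, we reduce to the
case where $T$ is a pure braid (Proposition \ref{plat}). Second, we treat the
generators $A_{i,j}$ (Proposition \ref{pure}). If $i$ is even and $j$ is odd,
then $A_{i,j}^{\pm1}$ comes directly from $c_\pm$. The other parities are
reduced to this case by inserting a zigzag into a strand and sliding the clasp
over the new cap.

\subsection{Earlier work}

The proof in \cite[Sections 4 and 5]{Habiro} first finds generators of the
subcategory $\B_0$ of morphisms $T$ with $T\eta^{\ot m}=\eta^{\ot n}$. It does
this by presenting string links by claspers, and then by induction on the
singularities of a system of ribbon discs. A theory of admissible local moves
is used to pass from $\B_0$ to $\B$. Artin's generators already appear there,
in the proof of the clasper presentation \cite[Lemma 4.2]{Habiro}. We know of no
other proof of the full theorem.

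The method closest to ours is that of Brugui\`eres and Virelizier \cite{BV}.
They encode string links, or equivalently bottom tangles, by Hopf diagrams, and
this essentially gives the case $m=0$ of Theorem \ref{main}. They start from the
generators of the pure braid group and pass to string links by contractions. The
idea of turning a string link into a pure braid by pulling out its extrema goes
back at least to Brugui\`eres \cite{Bruguieres}. Hopf diagrams involve an
antipode, which is eliminated by a rewriting system \cite[Theorem 1.1]{BV}. Our
Lemma \ref{slide} is a counterpart of their relations between the antipode and
the two pairings. The case $m=0$ does not formally imply the theorem, because
$T$ is not determined by $T\eta^{\ot m}$. For example,
$t_\dn\ot t_\up^{-1}$ is not the identity but fixes $\eta$.

The simplification made here is to let the strands of \emph{both} orientations
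take part in the braid. The braid is then itself a morphism of $\B$, and the
cups below it are just copies of $\mu$. This handles all $m$ at once, with no
auxiliary category and no antipode.

\subsection{Organization of the paper}

Section \ref{sec2} fixes notation. Sections \ref{sec3} and \ref{sec4} carry out
the two steps, and Section \ref{sec5} contains two remarks.

\section{Tangles and braids}
\label{sec2}

\subsection{Slices}

A \emph{slice} is a tangle $u\ot f\ot w$, where $u,w$ are words and $f$ is one
of
\[
  \psi_{x,y}^{\pm1},\quad t_x^{\pm1}\quad(x,y\in\{\dn,\up\}),\qquad
  \eta,\qquad e.
\]
The cap and the cup with the other orientations are
$(\up\ot t_\dn)\psi_{\dn,\up}\eta$ and $e\,\psi_{\dn,\up}(t_\dn\ot\up)$. Hence,
cutting a generic diagram by horizontal lines, we see that every tangle is a
composite of slices.

A \emph{braid} is a composite of slices with no cap or cup. Thus braids are
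framed, and their strands may point either way. A braid is \emph{pure} if its
permutation is trivial. A \emph{doubled braid} is a composite of tangles
$\bb^{\ot r}\ot\psi_{\bb,\bb}^{\pm1}\ot\bb^{\ot s}$.

\subsection{Artin's generators}

Let $\sigma_k$ denote the slice with a crossing $\psi_{x,y}$ between the
positions $k$ and $k+1$, whatever the orientations. Once the source is given, a
word in the $\sigma_k^{\pm1}$ defines a tangle, which depends only on the
corresponding element of the braid group. For $i<j$, put
\begin{equation}
\label{A}
  A_{i,j}=\rho\,\sigma_i^2\rho^{-1}=\lambda^{-1}\sigma_{j-1}^2\lambda,
  \qquad \rho=\sigma_{j-1}\cdots\sigma_{i+1},\quad
  \lambda=\sigma_{j-2}\cdots\sigma_i.
\end{equation}
Empty products are identities. The two expressions agree by repeated use of
$\sigma_{k+1}\sigma_k^2\sigma_{k+1}^{-1}=\sigma_k^{-1}\sigma_{k+1}^2\sigma_k$.
We use the following theorem of Artin \cite{Artin} (see Birman
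\cite[Lemma 1.8.2]{Birman}): \emph{the kernel of the map from the braid group on
$r$ strands to the symmetric group is generated by the $A_{i,j}$,
$1\le i<j\le r$.}

\subsection{The subcategory $\C$}

Let $\C$ be the braided subcategory of $\B$ generated by $\bb$ and
$\eta,\mu,v_\pm,c_\pm$. We must show that $\C=\B$. Note that $\C$ contains the
doubled braids and the iterated multiplications
\[
  \mu^{[j]}=\dn\ot e^{\ot(j-1)}\ot\up\colon\bb^{\ot j}\to\bb\qquad(j\ge1).
\]

We write $\mu_{(p)}$ and $\eta_{(p)}$ for
$\bb^{\ot(p-1)}\ot\mu\ot\bb^{\ot s}$ and
$\bb^{\ot(p-1)}\ot\eta\ot\bb^{\ot s}$, where $s$ is determined by the context.
The cup of $\mu_{(p)}$ occupies the positions $2p,2p+1$, and the cap of
$\eta_{(p)}$ occupies the positions $2p-1,2p$. Straightening a zigzag gives
\begin{equation}
\label{unit}
  \mu_{(p)}\eta_{(p)}=1=\mu_{(p)}\eta_{(p+1)}.
\end{equation}

\section{Plat presentations of morphisms of $\B$}
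\label{sec3}

In this section we reduce Theorem \ref{main} to the case of pure braids.

\begin{proposition}
\label{plat}
Every $T\in\B(m,n)$ can be written as
\[
  T=\bigl(\mu^{[j_1]}\ot\cdots\ot\mu^{[j_n]}\bigr)\,P\,D\,
    \bigl(\bb^{\ot m}\ot\eta^{\ot k}\bigr),
\]
where $k\ge0$, $j_1,\dots,j_n\ge1$, $P$ is a pure braid and $D$ is a doubled
braid, both on $\bb^{\ot(m+k)}$.
\end{proposition}

\begin{proof}
Call a tensor product of copies of $\dn$, $\up$ and $e$ a \emph{row}. For any
tangle $f\colon u\to w$, naturality of the braiding gives
\begin{equation}
\label{move}
  e\ot f=(f\ot e)\,\psi_{\up\ot\dn,u},\qquad
  \eta\ot w=\psi_{w,\bb}\,(w\ot\eta).
\end{equation}
By the first identity, a cup in a row can be exchanged with a neighbouring
strand or cup, at the cost of a braid on top of the row. So the cups of a row
can be put in any places and in any order.

\textbf{Step 1.} We show that every tangle $T\colon\bb^{\ot m}\to w$ has the
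form
\begin{equation}
\label{form}
  T=E\beta\,(\bb^{\ot m}\ot\eta^{\ot k}),
\end{equation}
with $E$ a row and $\beta$ a braid. The identity has this form. By
\eqref{move}, every slice is a composite of braids and of tangles $w\ot\eta$
and $w'\ot e$. It therefore suffices to check that composing with one of these
preserves the form \eqref{form}. We may take $E=w\ot e^{\ot l}$. Then
\begin{align*}
  \gamma E&=(w'\ot e^{\ot l})\bigl(\gamma\ot(\up\ot\dn)^{\ot l}\bigr)
     &&\text{for a braid }\gamma\colon w\to w',\\
  (w'\ot e)E&=w'\ot e^{\ot(l+1)}
     &&\text{if }w=w'\ot\up\ot\dn,\\
  (w\ot\eta)T&=(E\ot\bb)(\beta\ot\bb)(\bb^{\ot m}\ot\eta^{\ot(k+1)}),
\end{align*}
which proves the claim.

\textbf{Step 2.} Now let $T\in\B(m,n)$ be as in \eqref{form}, and put $N=m+k$.
Then $E\beta\eta^{\ot N}$ is a bottom tangle. Walk along its $i$th component
from the endpoint $2i-1$ to the endpoint $2i$, that is, against the orientation.
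The walk climbs a $\dn$-strand of $\beta$, crosses a cap, and descends an
$\up$-strand. Then it either ends, or crosses a cup from left to right and
repeats. Thus it meets $j_i\ge1$ caps and $j_i-1$ cups, for some $j_i$. As there
are no closed components, each cup is met by exactly one of the $n$ walks.

Rearrange $E$ so that the cups of the $i$th walk lie between the endpoints
$2i-1$ and $2i$, in the order in which they are met. This changes $\beta$ but
not $T$. We now have
\[
  E=\mu^{[j_1]}\ot\cdots\ot\mu^{[j_n]},\qquad
  \beta\colon\bb^{\ot N}\to\bb^{\ot N},
\]
and the $n$ walks, taken in turn, visit the lower endpoints of $\beta$ in the
order $1,2,\dots,2N$. Hence the strands of $\beta$ with lower endpoints $2r-1$
and $2r$ hang from the same cap. By their orientations, their upper endpoints
are $2s-1$ and $2s$ respectively, for some $s$. So $\beta$ has the same
permutation as some doubled braid $D$, and $P=\beta D^{-1}$ is pure.
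\end{proof}

\section{Pure braids}
\label{sec4}

In this section all the $A_{i,j}$ are regarded as endomorphisms of tensor powers
of $\bb$. Thus the odd positions carry $\dn$ and the even positions carry $\up$.

\begin{proposition}
\label{pure}
Every pure braid $\bb^{\ot N}\to\bb^{\ot N}$ belongs to $\C$.
\end{proposition}

We prove this in Section \ref{proofs}, after a lemma which changes the parity of
an index of $A_{i,j}$.

\subsection{Sliding a clasp over a cap}

\begin{lemma}
\label{slide}
We have
\begin{align}
  \label{left}
  A_{2p-1,j}^{-1}&=\mu_{(p)}\,A_{2p,j+2}\,\eta_{(p)}&&(2p-1<j),\\
  \label{right}
  A_{i,2q}&=\mu_{(q)}\,A_{i,2q+1}^{-1}\,\eta_{(q+1)}&&(i<2q).
\end{align}
\end{lemma}

\begin{proof}
We make two observations.

(a) \emph{A cup between the two clasped strands passes through the clasp.}
Let $x,y$ be the letters in the positions $i,j$, and $w$ the word between them.
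Omitting the outer strands, \eqref{A} reads
\[
  A_{i,j}=(x\ot\psi_{y,w})(\psi_{y,x}\psi_{x,y}\ot w)(x\ot\psi_{y,w}^{-1}),
\]
which is natural in $w$. Hence $A_{i,j}\,\mu_{(p)}=\mu_{(p)}A_{i,j+2}$ whenever
$i<2p\le j$.

(b) \emph{A loop around both legs of a cap slips off.} By \eqref{A},
\begin{align*}
  A_{i,j}A_{i+1,j}&=\rho_1\,(\sigma_{i+1}\sigma_i^2\sigma_{i+1})\,\rho_1^{-1},
    &\rho_1&=\sigma_{j-1}\cdots\sigma_{i+2}\quad(i+1<j),\\
  A_{i,j}A_{i,j+1}&=\lambda^{-1}(\sigma_{j-1}\sigma_j^2\sigma_{j-1})\,\lambda,
    &\lambda&=\sigma_{j-2}\cdots\sigma_i.
\end{align*}
Take $i$ odd in the first line. The middle factor is then
$\psi_{y,\bb}\psi_{\bb,y}$, which fixes $\eta\ot y$ by naturality, and $\rho_1$
does not involve the positions $i,i+1$. So $A_{i,j}A_{i+1,j}$ fixes a cap in
the positions $i,i+1$. Likewise, for $j$ odd, the middle factor in the second
line is $\psi_{\bb,x}\psi_{x,\bb}$, and $A_{i,j}A_{i,j+1}$ fixes a cap in the
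positions $j,j+1$.

Applying \eqref{unit}, (a) and (b) in this order, we get
\begin{gather*}
  A_{2p-1,j}^{-1}
  =A_{2p-1,j}^{-1}\,\mu_{(p)}\eta_{(p)}
  =\mu_{(p)}A_{2p-1,j+2}^{-1}\,\eta_{(p)}
  =\mu_{(p)}A_{2p,j+2}\,\eta_{(p)},\\
  A_{i,2q}
  =A_{i,2q}\,\mu_{(q)}\eta_{(q+1)}
  =\mu_{(q)}A_{i,2q+2}\,\eta_{(q+1)}
  =\mu_{(q)}A_{i,2q+1}^{-1}\,\eta_{(q+1)}.\qedhere
\end{gather*}
\end{proof}

\subsection{Proof of Proposition \ref{pure}}
\label{proofs}

By \eqref{unit} and the definitions of $v_\pm$ and $c_\pm$, we have
\begin{gather}
  \label{twist}
  t_\dn^{\pm1}\ot\up=\mu(v_\mp\ot\bb),\qquad
  \dn\ot t_\up^{\pm1}=\mu(\bb\ot v_\mp),\\
  \label{clasp}
  \dn\ot(\psi_{\dn,\up}\psi_{\up,\dn})^{\pm1}\ot\up
  =(\mu\ot\mu)(\bb\ot c_\pm\ot\bb).
\end{gather}
Framing twists slide through crossings. So, by \eqref{twist} and Artin's
theorem, it is enough to show that all the $A_{i,j}^{\pm1}$ are in $\C$.

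\textbf{Step 1.} \emph{If $i$ is even and $j$ is odd, then
$A_{i,j}^{\pm1}\in\C$.} By \eqref{clasp} we have $\sigma_i^{\pm2}\in\C$. Let
$\rho$ be as in \eqref{A}, and put
\[
  D=\rho\,(\sigma_j\cdots\sigma_{i+2}).
\]
This is the doubled braid which carries the copy of $\bb$ in the positions
$i+1,i+2$ to the positions $j,j+1$. Since $\sigma_j\cdots\sigma_{i+2}$ commutes
with $\sigma_i$, we have $A_{i,j}^{\pm1}=D\sigma_i^{\pm2}D^{-1}\in\C$.

\textbf{Step 2.} \emph{For all $i<j$, at least one of $A_{i,j}^{\pm1}$ is in
$\C$.} If $i$ is even, then $A_{i,j}\in\C$: this is Step 1 for $j$ odd, and it
follows from Step 1 and \eqref{right} for $j$ even. Then \eqref{left} gives
$A_{i,j}^{-1}\in\C$ for $i$ odd.

\textbf{Step 3.} \emph{Both of $A_{i,j}^{\pm1}$ are in $\C$.} Let
$T\mapsto\overline T$ be the reflection in the plane of the diagram, which
switches all crossings. It preserves composition and tensor product. It fixes
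$\eta$ and $\mu$, and it exchanges the two signs in $\psi_{\bb,\bb}^{\pm1}$,
$v_\pm$ and $c_\pm$. Hence it maps $\C$ to $\C$.

Fix $j$ and argue by descending induction on $i$. By Step 2, there is
$\epsilon=\pm1$ with $A_{i,j}^\epsilon\in\C$. Therefore $\C$ contains
$\overline{A_{i,j}^\epsilon}
=\overline\rho\,\sigma_i^{-2\epsilon}\,\overline\rho^{\,-1}$. Put
\[
  g=\rho\,\overline\rho^{\,-1}
   =\sigma_{j-1}\cdots\sigma_{i+1}\,\sigma_{i+1}\cdots\sigma_{j-1}
   =A_{i+1,j}A_{i+2,j}\cdots A_{j-1,j},
\]
where the last product telescopes by \eqref{A}. We have $g^{\pm1}\in\C$ by the
induction hypothesis (for $i=j-1$, we have $g=1$). Thus
\[
  A_{i,j}^{-\epsilon}=g\,\overline{A_{i,j}^\epsilon}\,g^{-1}\in\C.
\]
This finishes the proof of Proposition \ref{pure}. \qed

\subsection{Proof of Theorem \ref{main}}

Write $T\in\B(m,n)$ as in Proposition \ref{plat}. The factor $P$ is in $\C$ by
Proposition \ref{pure}, and the other three factors are in $\C$ by definition.
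Hence $\B=\C$. \qed

\section{Remarks}
\label{sec5}

\subsection{Explicit expressions}

The proof converts a diagram of $T$ into an expression in the generators. As an
example, take the clasp $A_{1,2}$ between the two strands of $\bb$. By
\eqref{left}, \eqref{right} and Step 1 of Section \ref{proofs},
\[
  A_{1,2}^{-1}
  =\mu_{(1)}A_{2,4}\,\eta_{(1)}
  =\mu^{[3]}A_{2,5}^{-1}(\eta\ot\bb\ot\eta)
  =\mu^{[3]}(\bb\ot\psi_{\bb,\bb})(c_-\ot\bb).
\]
Its mirror image is $A_{1,2}=\mu^{[3]}(\bb\ot\psi_{\bb,\bb}^{-1})(c_+\ot\bb)$.

\subsection{Scope of the argument}

Habiro's description of the set of values of the universal invariant
\cite[Theorem 2]{Habiro} follows by applying his functor $\mathsf J$ to Theorem
\ref{main}, so it too is independent of claspers and ribbon discs. The
generators of $\B_0$ \cite[Theorem 4.1]{Habiro} have further uses in the study
of local moves. We neither use nor reprove that result.

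\end{document}
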